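\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Contraction and linearization for $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a real Lie group $G$, Poincar\'e duality on the classifying stack $BG$ is twisted by the adjoint representation. This stays true with spectrum coefficients, where the twist is built from the one-point compactification of the Lie algebra (see \cite{Klein} for compact groups). The explanation is that the twist depends only on the topology of $G$ near the identity and on the conjugation action, and the exponential map makes both of these linear.

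Lazard (\cite{Lazard}) found a Poincar\'e duality for $p$-adic Lie groups, twisted by the determinant of the adjoint representation. Here the explanation fails: the twist comes from the group law, which the exponential map does not preserve. That the twist is nevertheless linear with spectrum coefficients was conjectured by Clausen in \cite{ClausenJ} and proved by him in \cite{Clausen}. Beaudry--Goerss--Hopkins--Stojanoska (\cite{BGHS}) call this the linearization hypothesis, and proved it after restriction to certain subgroups which are finite modulo the center.

To state the result, write $\bS$ for the $p$-complete sphere. The adjoint representation $\g$ of a $p$-adic Lie group $G$ gives maps
$$BG\overset{e}{\longrightarrow} B(\g\rtimes G)\overset{q}{\longrightarrow} BG,$$
and the \emph{adjoint sphere} is $\bS^{\g}=e^\ast q^!\bS$.

\begin{theorem}[{\cite[Thm.\ 10.14]{Clausen}}]\label{main}
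Let $G$ be any $p$-adic Lie group. The map $f:BG\to\ast$ is smooth in the six functor formalism of etale sheaves of $p$-complete spectra, and there is a canonical isomorphism
$$f^!\bS\simeq\bS^{\g}$$
in $\Sh_{et}(BG;\on{Sp}_{\widehat p})$.
\end{theorem}

No compactness, torsion or countability hypothesis is made. The aim of this paper is to give a short proof. We keep Clausen's starting point, which is to deform $G$ to its Lie algebra. Let $T=\{0\}\cup p^{\Z}\subset\Q_p$, with $\Z$ acting through multiplication by $p$. There are three steps:
\begin{enumerate}
\item Construct an equivariant group over $T$ with fiber $\g$ at $0$ and fiber $G$ elsewhere.
\item Show that the twists of the fibers form an invertible sheaf on $T/\Z\times BG$.
\item Show that such a sheaf has isomorphic restrictions to $0$ and $1$.
\end{enumerate}

Step 3 is the heart of \cite{Clausen}. There it is carried out by constructing a one-dimensional compact space, ending in a solenoid, over which invertible $p$-complete sheaves become constant. Our main observation is that constancy is more than one needs. The stack $T/\Z$ retracts onto its closed point $B\Z$, and every invertible sheaf is pulled back along this retraction. The sheaf may have monodromy, which the solenoid served to kill. But $0$ and $1$ have the same image in $B\Z$, so the monodromy does no harm. The proof comes down to inverting $1-\sigma$ on Laurent series in $\sigma$.

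The other steps shrink as well. In step 1, a topological group glued from two charts replaces the deformation theory of analytic manifolds and stacks. In step 2, a connectivity count replaces the theory of phantom maps and rigid categories, and a formula for stalks replaces categorical base change. Apart from general sheaf theory, our only inputs are the basic properties of uniform pro-$p$-groups and Lazard's computation of their cohomology.

\begin{remark}
We use \cite{Clausen} only for the definitions needed to state Theorem \ref{main}, but we owe it several ideas: the deformation, the passage to the diagonal in Section \ref{linsec}, and the use of Lazard's exterior algebra in families. Lemma \ref{contract} is a stable form of \cite[Lemma 9.9]{Clausen}, which goes back to an observation of Lucas Mann (\cite[Remark 9.10]{Clausen}). It is also an analog of the contraction principle for $\mathbb{G}_m$-actions (see the appendix of \cite{BE}). Lemma \ref{descend} adapts the argument for countably presented faithfully flat algebras in \cite[\S3]{Mathew}; for classifying stacks with coefficients in a ring, compare \cite[\S5]{HM}.

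We know of no earlier proof of Theorem \ref{main} other than Clausen's. We do not compare our isomorphism with his, and we do not treat the general analytic families of groups which he also considers.
\end{remark}

\tableofcontents

\section{Preliminaries on uniform groups}

Fix a $p$-adic Lie group $G$ of dimension $d$, with Lie algebra $\g$. We recall two classical results.

\begin{theorem}[{\cite[Ch.\ 4, 8, 9]{DDMS}}]\label{uniform}
There is an open uniform pro-$p$-subgroup $U\subset G$. The logarithm is an analytic isomorphism from $U$ onto a lattice $L\subset\g$, with inverse $\exp$. For $n\geq0$ put $U_n=\exp(p^nL)$. Then:
\begin{enumerate}
\item $U_n$ is an open uniform subgroup, with Frattini quotient $U_n/U_{n+1}$, and $\log$ induces an isomorphism of groups $U_n/U_{n+1}\simeq p^nL/p^{n+1}L$.
\item $\exp(x)U_n=\exp(x+p^nL)$ for $x\in L$.
\item $\log(\exp x\exp y)=x+y+O(|x|^2+|y|^2)$ and $\exp(-x)=(\exp x)^{-1}$. If $\gamma\in G$, and $g$ and $\gamma g\gamma^{-1}$ both lie in $U$, then $\log(\gamma g\gamma^{-1})=\on{Ad}(\gamma)\log g$.
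\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[V.2.2]{Lazard}, see also \cite[\S5.1]{SW}}]\label{lazard}
If $A$ is a uniform pro-$p$-group of dimension $d$, then $H^\ast(A;\F_p)$ is the exterior algebra on the $d$-dimensional space $\on{Hom}(A,\F_p)$. In particular, $A$ has cohomological dimension $d$.
\end{theorem}

\section{The deformation to the Lie algebra}

Put $T_n=T\cap p^n\Z_p$ for $n\in\Z$. These form a basis of compact open neighborhoods of $0$ in $T$.

\begin{definition}
Let $\mc G$ be the space over $T$ obtained by gluing $p^{\Z}\times G$ to
$$W=\{[t,x]\in T\times\g : tx\in L\}$$
along the open identification $[t,x]=(t,\exp(tx))$ for $t\neq0$.
\end{definition}

The fiber over $t\neq0$ is the group $G$, and the fiber over $0$ is the additive group $\g$. Let $G$ act on these by conjugation and by $\on{Ad}$ respectively. Let the generator of $\Z$ act by $(t,g)\mapsto(pt,g)$ and $[t,x]\mapsto[pt,p^{-1}x]$. Shrinking $U$ changes none of this, so $\mc G$ depends only on $G$.

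\begin{lemma}
$\mc G$ is a $(\Z\times G)$-equivariant group object in topological spaces over $T$.
\end{lemma}
\begin{proof}
Only continuity along the fiber over $0$ is in question, and we use Theorem \ref{uniform} part 3. For $t\neq0$ we have
$$[t,x]\cdot[t,y]=[t,\,t^{-1}\log(\exp(tx)\exp(ty))],$$
and for bounded $x,y$ the second coordinate is $x+y+O(|t|)$. The inverse of $[t,x]$ is $[t,-x]$. Finally, for $(\gamma,[t,x])$ near a given point with $t=0$, both $\exp(tx)$ and its conjugate by $\gamma$ lie in $U$. So there $\gamma\cdot[t,x]=[t,\on{Ad}(\gamma)x]$.
\end{proof}

For $m\geq0$, consider the compact open subset
$$\mc A_m=\{[t,x]: t\in T_0,\ x\in p^mL\}\subset\mc G|_{T_0}.$$

\begin{lemma}\label{subgroups}
\begin{enumerate}
\item $\mc A_m$ is a subgroup over $T_0$ whose fibers are uniform of dimension $d$. The map $\mc A_m\to p^mL/p^{m+1}L$ induced by $[t,x]\mapsto x$ is the Frattini quotient on every fiber.
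\item $\mc A_0/\mc A_m=T_0\times L/p^mL$, and $\mc G|_{T_0}/\mc A_0$ is a disjoint union of compact open subsets of $T_0$. Both quotient maps have continuous sections.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber of $\mc A_m$ is $U_{n+m}$ over $p^n$ and $p^mL$ over $0$, which gives 1. By Theorem \ref{uniform} part 2, the cosets of $\mc A_m$ in $W|_{T_0}$ are the sets $[t,x+p^mL]$. This identifies $\mc A_0/\mc A_m$, and shows that
$$\mc G|_{T_0}/\mc A_0=\bigsqcup_{x\in\g/L}\{t\in T_0: tx\in L\}\ \sqcup\ \bigsqcup_{n\geq0}(G\setminus U)/U_n,$$
where the second part is discrete. Coset representatives give the sections.
\end{proof}

Because of the sections, these quotients are also the quotients in light condensed sets.

\section{The six functor formalism}

We recall the setting of Theorem \ref{main}. Nothing in this section concerns groups.

For a light profinite set $S$, let $\Sh(S)$ be the $\infty$-category of $p$-complete sheaves of spectra on $S$. By hyperdescent this extends uniquely to a functor on light condensed anima which sends colimits to limits. The resulting $\Sh(X)$ is the category $\Sh_{et}(X;\on{Sp}_{\widehat p})$ of \cite{Clausen}. We write $\bS$ for its unit. \emph{Locally} will mean after pullback along a jointly surjective family. Being an isomorphism, being dualizable and being invertible are local conditions.

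The same construction without completion gives sheaves of spectra on $X$, with a left complete t-structure for which pullbacks are exact. The functor $\mc F\mapsto\mc F/p$ from $\Sh(X)$ to this category is conservative, and commutes with pullbacks, pushforwards and colimits. We call $\mc F$ \emph{$n$-connective} if $\mc F/p$ is. For $X=\ast$ this agrees with the usual notion.

The six functor formalism is obtained by declaring all maps of light profinite sets proper, and extending by \cite[Thm.\ 3.4.11]{HM}. A map is $!$-able if its pullbacks to light profinite sets are, or if it is $!$-able after passing to a $!$-cover of the source or target. Proper maps have $f_!\simeq f_\ast$, so for them $f_\ast$ preserves colimits and satisfies base change and the projection formula. Etale maps have $f^!\simeq f^\ast$. For example, the inclusion of a compact open subset of a light profinite set $S$ is etale, because $\Sh(S)$ splits as a product. These two notions are defined for truncated maps, and we only apply them to such.

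\begin{definition}\label{smoothdef}
A $!$-able map $f:Y\to X$ is \emph{smooth} if $f^!\bS$ is invertible and if, for every base change $f':Y'\to X'$ with projection $v:Y'\to Y$ and every $\mc M\in\Sh(X')$, the natural map
$$v^\ast f^!\bS\otimes f'^\ast\mc M\to f'^!\mc M$$
is an isomorphism.
\end{definition}

A commutative algebra $R$ is \emph{descendable} if, with $I=\on{Fib}(\bS\to R)$, the map $I^{\otimes n}\to\bS$ is null for some $n$ (\cite{Mathew}). We use the following formal rules of Heyer--Mann.

\begin{theorem}[{\cite[4.5.7, 4.5.8, 4.6.3, 4.7.1, 4.7.4, 4.7.5]{HM}}]\label{rules}
Let $f:Y\to X$ be a truncated map of light condensed anima.
\begin{enumerate}
\item Smooth, proper and etale maps are stable under composition and base change.
\item If $g:Y'\to Y$ is proper and $g_\ast\bS$ is descendable, then $g$ is a $!$-cover. If moreover $fg$ is proper, then so is $f$.
\item A jointly surjective family of etale maps $g_i:Y_i\to Y$ is a $!$-cover. If all the $fg_i$ are smooth (resp.\ etale), then so is $f$.
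\item If $f$ is $!$-able and is smooth (resp.\ proper, etale) locally on $X$, then $f$ is smooth (resp.\ proper, etale).
\end{enumerate}
\end{theorem}

\section{Interlude on connectivity}

Say that $Y$ has \emph{dimension $\leq d$} if $H^i(Y;\mc M)=0$ for all $i>d$ and all abelian sheaves $\mc M$ killed by $p$. In that case $\Gamma(Y;-)$ lowers connectivity by at most $d$, as one sees from the Postnikov tower of $\mc F/p$. Light profinite sets have dimension $\leq 0$.

\begin{lemma}\label{descend}
Let $Y$ have dimension $\leq d$. Let $R=\varinjlim_mR_m$ be a sequential colimit of commutative algebras in $\Sh(Y)$, each of which is locally a nonempty finite product of copies of $\bS$. Then $R$ is descendable.
\end{lemma}
\begin{proof}
The sheaf $I_m=\on{Fib}(\bS\to R_m)$ is locally a finite sum of copies of $\bS[-1]$. So $I_m^{\otimes n}$ is dualizable, with $n$-connective dual. Hence
$$\on{map}(I^{\otimes n},\bS)=\varprojlim_m\Gamma\big(Y;(I_m^{\otimes n})^\vee\big)$$
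is $(n-d-1)$-connective. For $n=d+2$ its $\pi_0$ vanishes.
\end{proof}

\begin{corollary}\label{local}
\begin{enumerate}
\item In Theorem \ref{rules} part 4, one need not assume that $f$ is $!$-able.
\item If the $S_i$ are compact open subsets of a light profinite set $S$, then $\bigsqcup_iS_i\to S$ is etale.
\end{enumerate}
\end{corollary}
\begin{proof}
A surjection $g$ of light profinite sets is a sequential limit of surjections of finite sets. So Lemma \ref{descend} applies to $g_\ast\bS$, and $g$ is a $!$-cover. Finite decompositions into compact open subsets are $!$-covers too. Over a light profinite set, every jointly surjective family is refined by a composite of covers of these two kinds. Thus $!$-ability is local on the target, which proves 1. By 1, each $S_j\to\bigsqcup_iS_i$ is etale, so 2 follows from Theorem \ref{rules} part 3.
\end{proof}

\begin{lemma}\label{cells}
Let $S$ be a light profinite set and let $\mc F\in\Sh(S)$ be bounded below. Suppose that $\pi_i(\mc F\otimes\F_p)$ is a constant sheaf $\F_p^{r_i}$ for each $i$, with $\sum_ir_i<\infty$. Then $\mc F$ is a finite iterated extension of the sheaves $\bS[i]^{\oplus r_i}$.
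\end{lemma}
\begin{proof}
We have $\mc F\otimes\F_p=(\mc F/p)\otimes\Z$, so we may apply the Hurewicz theorem to the stalks of $\mc F/p$. If all the $r_i$ vanish, it gives $\mc F=0$. Otherwise let $i$ be minimal with $r_i\neq0$. Then $\mc F$ is $i$-connective and $\pi_i(\mc F/p)=\F_p^{r_i}$. So $\Gamma(S;\mc F)$ is $i$-connective, and its $\pi_i$ surjects onto $\pi_i\Gamma(S;\mc F/p)=\Gamma(S;\F_p^{r_i})$. Lift the standard basis to a map $\bS[i]^{\oplus r_i}\to\mc F$, and apply induction to the cofiber.
\end{proof}

\section{Smoothness of the deformation}

Write $q_m:B\mc A_m\to T_0$ for the relative classifying stack of $\mc A_m$, and put $q=q_0$. Let $e:T_0\to B\mc A_0$ and $j_m:B\mc A_m\to B\mc A_0$ be the natural maps.

The pullbacks of $e$ and $j_m$ along the surjection $e$ are $\mc A_0\to T_0$ and $T_0\times L/p^mL\to T_0$. By Corollary \ref{local}, it follows that $e$ is proper and that $j_m$ is proper and etale. Moreover
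\begin{equation}\label{regular}
e_\ast\bS=\varinjlim_m j_{m\ast}\bS,
\end{equation}
since this holds after pullback along $e$.

\begin{proposition}\label{proper}
Each $q_m$ is proper, and $q_{m\ast}\bS$ is a finite iterated extension of sheaves $\bS[-i]$ with $0\leq i\leq d$. In particular $q_{m\ast}\bS$ is dualizable.
\end{proposition}
\begin{proof}
Replacing $U$ by $U_m$, we may assume $m=0$. Let $\mc M$ be an abelian sheaf on $B\mc A_0$. Pushforward along maps of light profinite sets is exact and commutes with base change. So descent along $e$ represents $q_\ast\mc M$ by a complex of sheaves on $T_0$, whose stalk at $t$ is the complex of continuous cochains of the fiber $\mc A_{0,t}$ with values in $\mc M_t$. Thus
\begin{equation}\label{stalk}
(R^iq_\ast\mc M)_t=H^i(\mc A_{0,t};\mc M_t).
\end{equation}
By Theorem \ref{lazard}, $B\mc A_0$ therefore has dimension $\leq d$. Now (\ref{regular}) and Lemma \ref{descend} show that $e_\ast\bS$ is descendable. As $qe=\on{id}$, the map $q$ is proper by Theorem \ref{rules} part 2.

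The sheaf $q_\ast\bS$ is $(-d)$-connective, and $q_\ast\bS\otimes\F_p=q_\ast\F_p$ by the projection formula. The coordinates of $\mc A_0\to L/pL$ give $d$ classes in $H^1(B\mc A_0;\F_p)$. By (\ref{stalk}) and Theorem \ref{lazard}, their square-free monomials form a basis of every stalk of $R^\ast q_\ast\F_p$. So $R^iq_\ast\F_p$ is the constant sheaf $\Lambda^i\F_p^d$, and Lemma \ref{cells} applies.
\end{proof}

\begin{proposition}\label{smooth}
The map $q:B\mc A_0\to T_0$ is smooth.
\end{proposition}
\begin{proof}
Let $u:X\to T_0$ be any map, and denote base change along $u$ by a prime. For $\mc F\in\Sh((B\mc A_0)')$, properness and (\ref{regular}) give
\begin{equation}\label{fiber}
e'^\ast\mc F=q'_\ast(e'_\ast\bS\otimes\mc F)=\varinjlim_m q'_{m\ast}j_m'^\ast\mc F.
\end{equation}
Hence the functors $q'_{m\ast}j_m'^\ast$ are jointly conservative. As $j_m$ is etale and $q_m$ is proper, for $\mc M\in\Sh(X)$ we have
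$$q'_{m\ast}j_m'^\ast q'^!\mc M=q'_{m\ast}q_m'^!\mc M=\iHom(u^\ast q_{m\ast}\bS,\mc M).$$
So $q'_{m\ast}j_m'^\ast$ turns the map of Definition \ref{smoothdef} into the natural map
$$u^\ast\iHom(q_{m\ast}\bS,\bS)\otimes\mc M\to\iHom(u^\ast q_{m\ast}\bS,\mc M).$$
This is an isomorphism because $q_{m\ast}\bS$ is dualizable.

It remains to show that $\omega=e^\ast q^!\bS$ is invertible. By (\ref{fiber}) we have $\omega=\varinjlim_m(q_{m\ast}\bS)^\vee$. So $\omega$ is connective, and $e^\ast q^!\F_p=\omega\otimes\F_p$ lies in degrees $[0,d]$. By Lemma \ref{cells}, it suffices to prove that $q^!\F_p\simeq\F_p[d]$.

Projection to the top cohomology sheaf gives $q_\ast\F_p\to\F_p[-d]$, and by adjunction a map $\theta:\F_p[d]\to q^!\F_p$. On stalks,
$$q_\ast\theta:q_\ast\F_p[d]\to\iHom(q_\ast\bS,\F_p)$$
is given by the pairings $\Lambda^{d-i}\F_p^d\otimes\Lambda^i\F_p^d\to\Lambda^d\F_p^d$, which are perfect. Thus the cofiber $\mc C$ of $\theta$ satisfies $q_\ast\mc C=0$. If $\mc C$ were nonzero, it would have a highest nonzero homotopy sheaf $\mc M$, killed by a power of $p$, and we would get $R^0q_\ast\mc M=0$. This contradicts (\ref{stalk}), since a pro-$p$-group has nonzero invariants on every nonzero discrete $p$-power torsion module.
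\end{proof}

Now let $B\mc G\to T$ be the relative classifying stack of $\mc G$. Dividing by $\Z\times G$, we get a map
$$Q:B\mc G/(\Z\times G)\to T/\Z\times BG,$$
with a canonical section $E$.

\begin{corollary}\label{family}
The map $Q$ is smooth.
\end{corollary}
\begin{proof}
Since $T_0\to T/\Z\times BG$ is surjective, it suffices by Corollary \ref{local} to show that $B\mc G|_{T_0}\to T_0$ is smooth. The surjection $B\mc A_0\to B\mc G|_{T_0}$ is locally $\mc G|_{T_0}/\mc A_0\to T_0$, so it is etale by Lemma \ref{subgroups} and Corollary \ref{local}. Conclude by Proposition \ref{smooth} and Theorem \ref{rules} part 3.
\end{proof}

\section{On contraction}

Let $Y$ be any light condensed anima. The equivariant maps $\{0\}\to T\to\ast$ induce
$$B\Z\times Y\overset{i}{\longrightarrow}T/\Z\times Y\overset{r}{\longrightarrow}B\Z\times Y,$$
with $ri=\on{id}$. For $t\in T$, let $s_t:Y\to T/\Z\times Y$ be the corresponding section. Note that $rs_t$ does not depend on $t$.

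\begin{lemma}\label{contract}
For every $\mc H\in\Sh(T/\Z\times Y)$, restriction is an isomorphism
$$\Gamma(T/\Z\times Y;\mc H)\overset{\sim}{\longrightarrow}\Gamma(B\Z\times Y;i^\ast\mc H).$$
\end{lemma}
\begin{proof}
By descent we may assume that $Y$ is a light profinite set. Both sides are $p$-complete, so we may replace $\mc H$ by $\mc H/p$ and work with sheaves of spectra. The map is then obtained by taking homotopy fixed points for $\Z$ in
$$\Gamma(T\times Y;\mc H)\to\Gamma(\{0\}\times Y;\mc H)=\varinjlim_n\Gamma(T_n\times Y;\mc H).$$
The complement of $T_n$ in $T$ is the discrete set $\{p^k:k<n\}$. So the fiber of this map is
$$F=\varinjlim_n\prod_{k<n}\Gamma(\{p^k\}\times Y;\mc H).$$
The equivariance identifies all the factors with a single spectrum $H$. Thus $\pi_\ast F$ consists of the sequences $(a_k)_{k\in\Z}$ in $\pi_\ast H$ with $a_k=0$ for $k\gg0$, and a generator $\sigma$ of $\Z$ acts by $(\sigma a)_k=a_{k+1}$. On such sequences $1-\sigma$ is bijective, with inverse $a\mapsto(\sum_{l\geq k}a_l)_k$. Hence $F^{h\Z}=0$.
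\end{proof}

\begin{theorem}\label{rigid}
Let $\mc L\in\Sh(T/\Z\times Y)$ be dualizable. There is a unique isomorphism $r^\ast i^\ast\mc L\simeq\mc L$ which restricts to the identity along $i$. In particular, there is a canonical isomorphism $s_0^\ast\mc L\simeq s_1^\ast\mc L$.
\end{theorem}
\begin{proof}
Applying Lemma \ref{contract} to sheaves of the form $\mc L_1^\vee\otimes\mc L_2$ shows that $i^\ast$ is fully faithful on dualizable objects. The dualizable objects $r^\ast i^\ast\mc L$ and $\mc L$ have the same image under $i^\ast$, which gives the first claim. The second follows because $rs_0=rs_1$.
\end{proof}

\section{Linearization for $p$-adic Lie groups}\label{linsec}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{family}, the sheaf
$$\mc L=E^\ast Q^!\bS\in\Sh(T/\Z\times BG)$$
is invertible, and its formation commutes with base change. The fiber of $Q$ at the point $(1,\ast)$ is $f:BG\to\ast$, so $f$ is smooth.

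The base change of $Q$ along $s_0$ is $B(\g\rtimes G)\to BG$, with its canonical section. So $s_0^\ast\mc L=\bS^{\g}$ by definition.

The base change of $Q$ along $s_1$ is $B(G\rtimes G)\to BG$, where $G$ acts on itself by conjugation. The isomorphism $G\rtimes G\simeq G\times G$ given by $(g,\gamma)\mapsto(g\gamma,\gamma)$ turns this map into $\on{pr}_2:BG\times BG\to BG$, and its section into the diagonal $\Delta$. As $f$ is smooth,
$$s_1^\ast\mc L=\Delta^\ast\on{pr}_2^!\bS=\Delta^\ast\on{pr}_1^\ast f^!\bS=f^!\bS.$$
Theorem \ref{rigid} with $Y=BG$ now gives $f^!\bS\simeq\bS^{\g}$. Since $\mc G$ depends only on $G$, so does this isomorphism.
\end{proof}

\end{document}
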